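\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\Cq}{\mathcal{C}_q}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Ap}{\mathcal{A}^p}
\newcommand{\HHom}{\mathscr{H}om}
\newcommand{\EExt}{\mathscr{E}xt}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

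\begin{document}

\title{Polynomial Bridgeland Semistable Objects and Their Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a polarised smooth complex projective variety of any dimension, we classify the moduli of semistable objects for Bayer's standard polynomial stabilities, with no condition on the Chern character or the stability vectors. For objects of dimension $d\geq 2$ and general stability vectors there are $2^{d-2}$ types up to derived dual, and projective space shows that this number cannot be lowered. On a threefold, this removes the coprime hypothesis from Lo's theorem that only the Gieseker and PT types occur; in nonzero rank, collinear stability vectors add two more types. We also prove that, for a fixed Chern character and a fixed real unipotent operator, only finitely many moduli spaces occur as the stability vectors vary arbitrarily.
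\end{abstract}

\maketitle

\section{Introduction}

Bayer \cite{Bayer} introduced polynomial stability conditions to describe the large volume limit of Bridgeland stability, and constructed a standard family of them on every normal projective variety. Toda's limit stabilities on Calabi--Yau threefolds \cite{Toda} belong to this family. Bridgeland stability conditions are now known to exist on all smooth complex projective varieties, by work of Li \cite{Li}. Polynomial stabilities remain useful because their semistable objects are concrete: they include Gieseker-semistable sheaves and the stable pairs of Pandharipande--Thomas \cite{PT}.

It is natural to ask which moduli spaces the standard family produces. Lo constructed the moduli of PT-semistable objects on a threefold in \cite{Lo1,Lo2}. He then proved in \cite[Theorem 1.1]{Lo} that every moduli space of polynomial stable objects on a threefold is a Gieseker or a PT moduli space, under two hypotheses: the rank is nonzero and coprime to the degree, and no two stability vectors are collinear. In the coprime case, the PT moduli space was later shown to be projective by Pavel--Tajakka \cite{PaT}, and the passage between the two spaces was studied as a Bridgeland wall-crossing in \cite{JLMM}.

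In higher dimensions, particular members of the family have been identified. Gholampour--Jiang--Lo \cite{GJL} and Bae--Kool--Park \cite{BKP} realised their pairs of 2-dimensional sheaves as polynomial stable objects of rank one. Delloque \cite{Del} showed that, for stability vectors adapted to coherent sheaves, the stability of a pure sheaf is a lexicographic condition which does not depend on the vectors.

In this article, we remove both hypotheses from Lo's classification and extend it to all dimensions. The moduli spaces are indexed by a half-integral perversity function, which we call a type, together with a twist of the Hilbert polynomial. In the non-collinear case the twist only breaks ties between objects of equal slope, which is why it does not appear in \cite{Lo}. In the collinear case it matters even in rank one. We control it by a boundedness theorem that is uniform in the stability vectors.

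Several of our tools have earlier models. The categories $\Cq$ below generalise Toda's category $\Ap_{1/2}$, and Proposition \ref{pro-criterion} generalises his criterion for limit stability \cite{Toda}. Corollary \ref{coro-real} extends Delloque's computation to complexes. The induction on hyperplane sections in Section \ref{subsection-bounded} is the method of Mumford and Kleiman. Deducing a chamber structure from finitely many destabilising classes is a standard technique for sheaves; see \cite{GRT,MPT}.

\subsection{Statements of main results}

Let $X$ be a smooth complex projective variety of dimension $n$. A standard polynomial stability $\sigma=(\omega,\rho,p,U)$ consists of an ample class, stability vectors $\rho_0,\dots,\rho_n$, a perversity function and a complex unipotent operator (see Section \ref{section-types}). We fix $\omega$ and take it to be very ample. After rescaling the $\rho_j$, this covers every rational ample class.

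Let $v$ be a Chern character of dimension $d$, meaning that its first nonzero component has codimension $n-d$, and put $r(-)=\int_X\omega^d\ch(-)$. After a shift we may assume that $p(d)=0$ and $r(v)>0$. We also assume $d\geq1$, since for $d=0$ one only obtains the 0-dimensional sheaves. Let $\MM^\sigma_v$ denote the moduli of $\sigma$-semistable objects of Chern character $v$ in the heart $\Ap$.

A \emph{type} of dimension $d$ is a function $q:\{0,\dots,d\}\to\frac12\ZZ$ such that $q(d)=0$, $0\leq q(j)-q(j+1)\leq1$, and no two consecutive values are integers. We call $q$ \emph{generic} if $q(j)\notin\ZZ$ for all $j<d$. There are $2^{d-1}$ generic types. Let $\Cq$ be the category of all $E\in D^b(X)$ with support of dimension at most $d$ such that, at every point $x$ of the support,
\begin{equation}\label{eq-Cq}
H^i(E)_x=0\ \text{ for } i>q(\dim x),\qquad H^i_x(E)=0\ \text{ for } i<q(\dim x).
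\end{equation}
An exact triangle $F\to E\to G$ with all three terms in $\Cq$ is called \emph{admissible}. We then call $F$ an admissible subobject and $G$ an admissible quotient of $E$.

Put $\eps_j=\sin(\pi q(j))\in\{0,\pm1\}$. A \emph{twist} of type $q$ is a sequence $V=(V_0,\dots,V_{d-1})$ of real cycle classes, where $V_j$ has degree-zero part $\eps_j$. It defines
\[
P_V(F)=\sum_{j<d}m^j\int_X\omega^j\ch(F)V_j,\qquad \Theta_V(F)=P_V(F)-\frac{r(F)}{r(v)}P_V(v).
\]
An object $E\in\Cq$ of class $v$ is $(q,V)$-semistable if $\Theta_V(F)\leq0$ for $m\gg0$, for every admissible triangle $F\to E\to G$ with $F,G\neq0$. It is stable if these inequalities are strict. We write $\MM^{q,V}_v$ for the corresponding moduli. An equality of moduli will always mean that both the semistable objects and the stable objects coincide.

The following condition is weaker than the non-collinearity hypothesis of \cite{Lo}.
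\begin{itemize}
\item[G.] The vector $\rho_d$ is not collinear with any $\rho_j$ with $j<d$.
\end{itemize}

\begin{theorem}\label{thm-main}
For every standard polynomial stability $\sigma$ and every $v$, we have $\MM^\sigma_v=\MM^{q,V}_v$ for some type $q$ and some twist $V$.

If $\sigma$ satisfies condition G, then $q$ can be taken to be generic and to depend only on $\rho$ and $d$. If in addition $U$ is real, we can take $V_j=\eps_jU$. In particular, under condition G there are at most $2^{d-2}$ types of moduli spaces up to derived dual when $d\geq 2$.
\end{theorem}

If $q(j)=\frac12$ for all $j<d$, then $\Cq$ consists of the pure $d$-dimensional sheaves, and we speak of twisted Gieseker stability. If $d=3$ and $(q(0),q(1))=(\frac32,\frac12)$, we speak of twisted PT-stability. The untwisted case is $V_j=\eps_j\td_X$. For real $U$, put
\[
a_j(F)=\int_X\omega^j\ch(F)U,\qquad \Delta_j(F)=a_j(F)-\frac{r(F)}{r(v)}a_j(v).
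\]

\begin{theorem}\label{thm-threefold}
Let $X$ be a threefold.
\begin{enumerate}
\item If $\sigma$ satisfies condition G then, for every $v$ and up to derived dual, $\MM^\sigma_v$ is a twisted Gieseker or a twisted PT moduli space. The twist can be omitted if $U=\td_X$, if $X$ has Picard rank one, or if the rank of $v$ is nonzero and coprime to its degree.
\item Let $\rho$ be arbitrary, $U$ real and $v$ of nonzero rank. Up to derived dual, $\MM^\sigma_v$ is given by a row of the following table, where $t\in\RR$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cc|l}
 & q(0)&q(1)&\Theta_V\\ \hline
\text{Gieseker}&1/2&1/2&\Delta_2m^2+\Delta_1m+\Delta_0\\
\text{PT}&3/2&1/2&\Delta_2m^2+\Delta_1m-\Delta_0\\
\text{Gieseker/PT wall}&1&1/2&\Delta_2m^2+\Delta_1m\\
\text{limit type}&3/2&1&\Delta_2m^2+t\Delta_1-\Delta_0
\end{array}
\]
The third row is needed only if $\rho_0,\rho_3$ are collinear and $a_1(v)=a_2(v)=0$. The fourth is needed only if $\rho_1,\rho_3$ are collinear.
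\end{enumerate}
\end{theorem}

The last case of (1) is \cite[Theorem 1.1]{Lo}. Our next result shows that the list of generic types cannot be shortened.

\begin{theorem}\label{thm-sharp}
Let $X=\PP^n$ with the hyperplane class, and let $q\neq q'$ be generic types of dimension $d$, where $3\leq d\leq n$. There is a Chern character $v$ of dimension $d$ with $r(v)=1$ such that, for all twists, exactly one of $\MM^{q,V}_v$ and $\MM^{q',V'}_v$ is empty.
\end{theorem}

Tensor products with line bundles and automorphisms of $\PP^n$ preserve each $\Cq$, and the derived dual exchanges the generic types in pairs. So no autoequivalence or anti-autoequivalence of $D^b(\PP^n)$ matches up the moduli of two different pairs, even up to abstract isomorphism. The number $2^{d-2}$ is optimal in this sense. We do not rule out accidental isomorphisms between moduli spaces with unrelated Chern characters.

Without condition G, the twist depends continuously on $\rho$, which ranges over a non-compact set. Nevertheless we have the following.

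\begin{theorem}\label{thm-finite}
Fix $X$, $\omega$ and $v$, of any dimension. Only finitely many different $\MM^\sigma_v$ occur as $\sigma$ runs through any one of the following sets:
\begin{enumerate}
\item all $\sigma$ for which the divisor part $U_1$ of $U$ is a given real class;
\item all $\sigma$, if $X$ has Picard rank one;
\item all $\sigma$ satisfying condition G, if $v$ has nonzero rank.
\end{enumerate}
\end{theorem}

Proposition \ref{pro-example} shows that the number of isomorphism classes in (1) has no bound independent of $v$. It also shows that finiteness can fail when $\sigma$ is unrestricted.

\subsection{Notation}

Cycle classes are taken modulo numerical equivalence. For a point $x$ of the scheme $X$, we write $\dim x$ for the dimension of its closure. For $E\in D^b(X)$, we write $H^i(E)$ for the cohomology sheaves, $H^i_x(E)$ for the local cohomology of the stalk at $x$, and $h^i(E)$ for the dimension of the $i$-th hypercohomology group. The dimension of $E$ is that of its support. We write $\chi(E(m))=\sum_i\alpha_i(E)m^i/i!$. If $E$ has dimension $j\geq1$ and $\alpha_j(E)\neq0$, its slope is $\mu(E)=\alpha_{j-1}(E)/\alpha_j(E)$. The derived dual is normalised as $\DD E=R\HHom(E,K_X)[n-d]$, so that $\mu(\DD E)=-\mu(E)$.

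By the moduli of a class of objects we mean the stack, on schemes $S$ of finite type over $\CC$, of perfect complexes on $X\times S$ whose closed fibres lie in that class. We compare these stacks directly, and do not address their representability.

\section{Polynomial Stabilities and Their Types}\label{section-types}

A perversity function is a map $p:\{0,\dots,n\}\to\ZZ$ with $0\leq p(j)-p(j+1)\leq1$. On every open subset $W\subset X$, the categories
\begin{align*}
D^{p,\leq0}&=\{E: H^i(E)_x=0\text{ for all $x$ and all } i>p(\dim x)\},\\
D^{p,\geq0}&=\{E: H^i_x(E)=0\text{ for all $x$ and all } i<p(\dim x)\}
\end{align*}
form a bounded t-structure on $D^b(W)$ \cite[Theorem 3.10]{AB}. Its heart on $X$ is $\Ap$. Restriction to open subsets is t-exact, so subobjects and quotients of $E\in\Ap$ are supported inside the support of $E$.

\begin{remark}\label{rmk-basic}
We will use two observations repeatedly.

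(i) Let $p'$ be a perversity function with $p-1\leq p'\leq p$. Then $D^{p',\leq0}\subset D^{p,\leq0}$ and $D^{p',\geq1}\subset D^{p,\geq0}$. Hence the $p'$-truncation triangle of an object of $\Ap$ has its terms in $\Ap$, and $(\Ap\cap D^{p',\leq0},\Ap\cap D^{p',\geq1})$ is a torsion pair in $\Ap$.

(ii) At a generic point $x$ of the support of $E$, we have $H^i_x(E)=H^i(E)_x$. So if $E\in\Ap$, its stalk at $x$ is concentrated in degree $p(\dim x)$.
\end{remark}

In a standard polynomial stability $\sigma=(\omega,\rho,p,U)$, the $\rho_j$ are nonzero complex numbers with $\Imag(\rho_j/\rho_{j+1})>0$. The perversity satisfies $(-1)^{p(j)}\rho_j\in\RR_{>0}e^{i\pi\varphi_j}$ with $\varphi_j\in(0,1]$, and $U$ is a complex cycle class with degree-zero part $1$. The central charge is
\[
Z(E)=\sum_{j=0}^n\rho_jm^j\int_X\omega^j\ch(E)U.
\]
Semistability in $\Ap$ is defined by comparing the phases of $Z$ for $m\gg0$, and Harder--Narasimhan filtrations exist \cite[Theorem 3.2.2]{Bayer}. By Remark \ref{rmk-basic}(ii), the phase of a $j$-dimensional object of $\Ap$ tends to $\varphi_j$ as $m\to\infty$. We call this its limit phase.

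Put $\theta_j=p(j)+\varphi_j-\varphi_d$. Then $\theta_d=0$, $0<\theta_j-\theta_{j+1}<1$, and $\rho_j/\rho_d$ has argument $\pi\theta_j$. The \emph{type of $\sigma$} in dimension $d$ is
\[
q(j)=\tfrac12\bigl(\lfloor\theta_j\rfloor+\lceil\theta_j\rceil\bigr),\qquad 0\leq j\leq d.
\]
Thus $\eps_j$ is the sign of $\Imag(\rho_j/\rho_d)$, and $q$ is generic exactly when condition G holds. Choosing $\theta_{d-1},\dots,\theta_0$ in turn shows that every type is the type of some $\sigma$.

For $d=n=3$, the stability called DT in \cite{Lo} has $(q(0),q(1))=(\frac12,\frac12)$. Those called PT and $\sigma_4$ have $(\frac32,\frac12)$, and those called $\sigma_3$ and $\sigma_5$ have $(\frac32,\frac32)$. For $d=n=4$, the generic types with $q(2)=\frac12$ have
\[
(q(0),q(1))=(\tfrac12,\tfrac12),\quad(\tfrac32,\tfrac12),\quad(\tfrac32,\tfrac32),\quad(\tfrac52,\tfrac32).
\]
The first three contain the ideal sheaves, the $\mathrm{PT}_0$ pairs and the $\mathrm{PT}_1$ pairs of \cite{BKP}, respectively.

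The \emph{dual type} is $q^\ast(j)=d-j-q(j)$. If $q$ is generic and $d\geq2$, then $q^\ast(d-2)\neq q(d-2)$.

\begin{lemma}\label{lemma-Cq}
The category $\Cq$ is closed under extensions, and $\DD\Cq=\mathcal C_{q^\ast}$. For $0\neq E\in\Cq$:
\begin{enumerate}
\item $H^i(E)=0$ unless $0\leq i\leq d$, and $H^0(E)$ is zero or pure of dimension $d$;
\item if $E$ has dimension $j$, then $q(j)\in\ZZ$ and $(-1)^{q(j)}\ch_{n-j}(E)$ is a nonzero effective cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Closure under extensions is clear. By local duality, $H^i_x(E)$ is Matlis dual to $H^{d-\dim x-i}(\DD E)_x$, which gives the statement about $\DD$. If $H^i(E)$ is the lowest nonzero cohomology sheaf and $x$ is one of its associated points, then $H^i_x(E)\neq0$, so $i\geq q(\dim x)$. This gives (1), because $0<q(j)\leq d$ for $j<d$. Part (2) follows from Remark \ref{rmk-basic}(ii).
\end{proof}

It is convenient to allow more general functions than $\Theta_V$. Order $\RR(m)$ by the values at $m\gg0$. A \emph{weight} is a linear map $\Theta$ from classes of dimension at most $d$ to $\RR(m)$ such that $\Theta(v)=0$. We define $(q,\Theta)$-(semi)stability and $\MM^{q,\Theta}_v$ as in the introduction, with $\Theta$ in place of $\Theta_V$. Two weights are \emph{equivalent} if they have the same sign on every class.

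The functor $\DD$ identifies $\MM^{q,\Theta}_v$ with $\MM^{q^\ast,\Theta^\ast}_{\DD v}$, where $\Theta^\ast(\DD F)=-\Theta(F)$. We have $(\Theta_V)^\ast=\Theta_{V^\ast}$ for the twist $V_j^\ast=-(-1)^{d-j}V_j^\vee e^{-K_X}$, where $\vee$ changes the sign in odd codimension. In particular, duality replaces a real $U$ by $U^\vee e^{-K_X}$, and it preserves the untwisted case.

\section{Characterising Polynomial Semistable Objects}

\subsection{Semistable objects in terms of types}

\begin{pro}\label{pro-criterion}
Let $q$ be the type of $\sigma$, and put $\Theta_\sigma(F)=r(v)m^d\Imag\bigl(Z(F)/Z(v)\bigr)$. Then $\MM^\sigma_v=\MM^{q,\Theta_\sigma}_v$.
\end{pro}

\begin{proof}
The functions $p^-(j)=\lfloor\theta_j\rfloor$ and $p^+(j)=\lceil\theta_j\rceil$ are perversity functions, and $p-1\leq p^-\leq p\leq p^+\leq p+1$. The category $\Cq$ consists of the objects of $D^{p^-,\leq0}\cap D^{p^+,\geq0}$ of dimension at most $d$. In particular $\Cq\subset\Ap$.

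We have $p^-(j)=p(j)$ exactly when $\varphi_j\geq\varphi_d$. By Remark \ref{rmk-basic}(ii), the nonzero objects of the torsion class $\Ap\cap D^{p^-,\leq0}$ therefore have limit phase at least $\varphi_d$, and those of the torsion-free class have limit phase less than $\varphi_d$. So $E\in\Ap$ lies in $D^{p^-,\leq0}$ if and only if all its nonzero quotients have limit phase at least $\varphi_d$. In the same way, using $p^+-1$, it lies in $D^{p^+,\geq0}$ if and only if all its nonzero subobjects have limit phase at most $\varphi_d$. Hence $\Cq$ consists of the objects of $\Ap$ of dimension at most $d$ whose Harder--Narasimhan factors all have limit phase $\varphi_d$.

In particular, $\sigma$-semistable objects of class $v$ lie in $\Cq$. Now let $E\in\Cq$ have class $v$. An admissible triangle $F\to E\to G$ is a short exact sequence in $\Ap$. If $F\neq0$, the phases of $F$ and $E$ have the same limit, so their difference has the sign of $\Theta_\sigma(F)$. Thus $\sigma$-(semi)stability implies $(q,\Theta_\sigma)$-(semi)stability.

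Conversely, if $E$ is not $\sigma$-semistable, its first Harder--Narasimhan factor is an admissible subobject of positive weight. If $E$ is strictly $\sigma$-semistable, take $0\neq F\subsetneq E$ of the same phase. Then $F$ and $E/F$ are semistable of that phase, so $F$ is admissible, and $\Theta_\sigma(F)=0$.
\end{proof}

\begin{coro}\label{coro-real}
If $U$ is real, then
\begin{equation}\label{eq-real}
\Theta_\sigma=\sum_{j<d}f_j\Delta_j,\qquad f_j=r(v)m^{d+j}\Imag\frac{\rho_j}{Z(v)}=\Bigl(\Imag\frac{\rho_j}{\rho_d}+O(m^{-1})\Bigr)m^j.
\end{equation}
If condition G also holds, then $\MM^\sigma_v=\MM^{q,V}_v$, where $q$ is the type of $\sigma$ and $V_j=\eps_jU$.
\end{coro}

\begin{proof}
The formula follows from $Z(F)-\frac{r(F)}{r(v)}Z(v)=\sum_{j<d}\rho_j\Delta_j(F)m^j$. Under condition G, both $\Theta_\sigma(F)$ and $\Theta_V(F)$ have the sign of $\eps_j\Delta_j(F)$, for the largest $j$ with $\Delta_j(F)\neq0$. Both vanish if there is no such $j$.
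\end{proof}

These two results also hold for real ample classes $\omega$, with the same proofs. The rationality of $\omega$ is used in Section \ref{subsection-bounded}.

\begin{lemma}\label{lemma-expansion}
For any $\sigma$ of type $q$, the weight $\Theta_\sigma$ is equivalent to a weight
\[
F\longmapsto\Theta_V(F)+\int_X\ch(F)\gamma(m),
\]
where $V$ is a twist of type $q$ and $\gamma(m)=O(m^{-1})$ is a real class depending rationally on $m$. If $U_1$ is real and $\eps_j\neq0$, then the divisor part of $\eps_jV_j$ lies in $U_1+\RR\omega$.
\end{lemma}

\begin{proof}
Write $r(v)\rho_dm^d/Z(v)=\sum_{k\geq0}\beta_km^{-k}$, so that $\beta_0=1$. The expansion of $\Theta_\sigma(F)$ at infinity has no terms of degree $d$ or more. For $0\leq j<d$, its coefficient of $m^j$ is $\int_X\omega^j\ch(F)V_j'$, where
\[
V_j'=\Imag\sum_{k=0}^{d-j}\frac{\rho_{j+k}}{\rho_d}\beta_k\omega^kU.
\]
The degree-zero part of $V_j'$ is $\Imag(\rho_j/\rho_d)$, so a positive multiple $V_j$ of $V_j'$ has degree-zero part $\eps_j$. Rescaling coefficients by positive numbers gives an equivalent weight. Every coefficient vanishes on $v$, so $P_V=\Theta_V$. The negative powers of $m$ give $\gamma$, and the last assertion can be read off from $V_j'$.
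\end{proof}

\begin{lemma}\label{lemma-points}
Suppose that $s=q(0)$ is an integer, and let $x$ be a closed point. If $\Theta(\OO_x[-s])$ is negative (resp.\ positive), then $\MM^{q,\Theta}_v=\MM^{q',\Theta}_v$, where $q'$ is obtained from $q$ by changing $q(0)$ to $s-\frac12$ (resp.\ $s+\frac12$).
\end{lemma}

\begin{proof}
By duality it is enough to treat the negative case. We have $q(1)=s-\frac12$ and $\mathcal C_{q'}=\{F\in\Cq:H^s(F)=0\}$. For $F\in\Cq$, the sheaf $H^s(F)$ is 0-dimensional, and $\tau_{<s}F\to F\to H^s(F)[-s]$ is admissible by \eqref{eq-Cq}. So $\Theta(\tau_{<s}F)>\Theta(F)$ unless $H^s(F)=0$. It follows that a $(q,\Theta)$-(semi)stable object lies in $\mathcal C_{q'}$, and is then $(q',\Theta)$-(semi)stable.

Conversely, let $E$ be $(q',\Theta)$-(semi)stable, and let $F\to E\to G$ be admissible in $\Cq$. The cone of $\tau_{<s}F\to E$ is an extension of $G$ by $H^s(F)[-s]$, so it lies in $\Cq$. Its $H^s$ is a quotient of $H^s(E)=0$, so it lies in $\mathcal C_{q'}$. Therefore either the given triangle lies in $\mathcal C_{q'}$, or $\Theta(F)<\Theta(\tau_{<s}F)\leq0$.
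\end{proof}

\subsection{Uniform boundedness}\label{subsection-bounded}

Fix a type $q$, and let $J=\{j\geq1:q(j)\in\ZZ\}$. For $j\in J$ we have $q(j-1)=q(j)+\frac12$, and also $q(j+1)=q(j)-\frac12$ if $j<d$. So if $E\in\Cq$, then $H^{q(j)}(E)$ has dimension at most $j$, and the higher cohomology sheaves have dimension at most $j-2$.

\begin{lemma}\label{lemma-quotient}
Let $E\in\Cq$ and $j\in J$, and let $Q$ be a pure $j$-dimensional quotient sheaf of $H^{q(j)}(E)$. Then $E$ has an admissible quotient of dimension $j$ and slope $\mu(Q)$.
\end{lemma}

\begin{proof}
Put $s=q(j)$. There is an open set $W$, with complement of dimension at most $j-2$, on which $Q$ is Cohen--Macaulay and $H^i(E)=0$ for $i>s$. On $W$ we have a morphism $g:E\to Q[-s]$. Its target satisfies \eqref{eq-Cq} on $W$, because $s\leq q(j')\leq s+j-j'$ for $j'\leq j$. So does its fibre $K$. Indeed, $H^i(K)\subset H^i(E)$ for all $i$, and $H^i_x(K)$ lies in an exact sequence between $H^{i-1}_x(Q[-s])$ and $H^i_x(E)$.

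Extend $p^-=\lfloor q\rfloor$ and $p^+=\lceil q\rceil$ by zero to $\{0,\dots,n\}$. By Remark \ref{rmk-basic}(i), $\mathcal F=\mathcal A^{p^-}\cap D^{p^+,\geq0}$ is a torsion-free class in $\mathcal A^{p^-}$. Its objects of dimension at most $d$ form $\Cq$. We have just shown that $g$ is an epimorphism in the $p^-$-heart on $W$, with torsion-free target.

Since $D^b(W)$ is a Verdier quotient of $D^b(X)$, the map $g$ extends to a morphism $E\to G'$ on $X$. Apply the zeroth $p^-$-cohomology functor and divide the target by its torsion part. This changes nothing on $W$, and we may now assume $G'\in\mathcal F$. The kernel and the image $G$ of $E\to G'$ are subobjects of objects of $\mathcal F$, so they lie in $\Cq$. Finally $G|_W\cong Q[-s]|_W$, so $G$ has dimension $j$ and slope $\mu(Q)$.
\end{proof}

Let $c>0$. We call a weight $\Theta$ \emph{$c$-tame} if there are real numbers $t_j$, for $j\in J$, such that every $j$-dimensional $F\in\Cq$ satisfies
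\[
\mu(F)<t_j-c\ \Longrightarrow\ \Theta(F)<0,\qquad \mu(F)>t_j+c\ \Longrightarrow\ \Theta(F)>0.
\]
No bound is imposed on the $t_j$.

\begin{lemma}\label{lemma-tame}
Let $V$ be a twist of type $q$, and let $\Theta$ be a weight with $\Theta-\Theta_V=O(m^{-1})$; if $1\notin J$, then $O(1)$ is enough. For $j\in J$, write the divisor part of $\eps_{j-1}V_{j-1}$ as $b_j\omega+D_j-\frac12K_X$ with $b_j\in\RR$. If all the classes $c\omega\pm D_j$ are nef, or if $J=\{n\}$, then $\Theta$ is $c$-tame.
\end{lemma}

\begin{proof}
Let $F\in\Cq$ have dimension $j\in J$. We have $\eps_j=0$ and $\eps_{j-1}=(-1)^{q(j)}$. So $P_V(F)$ has degree at most $j-1$. By Riemann--Roch and Lemma \ref{lemma-Cq}(2), its coefficient of $m^{j-1}$ is
\[
|\alpha_j(F)|\bigl(\mu(F)+b_j+\delta\bigr),\qquad \delta=\frac{\omega^{j-1}D_j\ch_{n-j}(F)}{\omega^j\ch_{n-j}(F)}.
\]
If $c\omega\pm D_j$ are nef, then $|\delta|\leq c$. If $j=n$, then $\delta$ does not depend on $F$. Passing from $P_V$ to $\Theta_V$ changes nothing for $j<d$, and adds a constant to $b_j$ for $j=d$.
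\end{proof}

Consider sets of complexes whose cohomology sheaves lie in a fixed range of degrees. We call such a set \emph{bounded} if these sheaves form a bounded family. A bounded set has finitely many Chern characters.

A set is bounded if and only if $h^i(E(k))$ is bounded on it for each pair $(i,k)$. One direction follows from the hypercohomology spectral sequence. For the other, embed $X$ in $\PP^N$ by $\omega$. Beilinson's resolution of the diagonal exhibits $E$ as an iterated extension of the complexes $R\Gamma(E(-a))\otimes\Omega^a_{\PP^N}(a)[a]$, for $0\leq a\leq N$. Kernels, cokernels and extensions of bounded families of sheaves are bounded \cite[Section 1]{Gro}, so the claim follows.

For a complex $E$, let $E|_j$ be its tensor product with the Koszul complex of $j$ very general sections of $\OO_X(1)$. Then $H^i(E|_j)=H^i(E)|_j$. By semicontinuity, the numbers $h^i(E|_j(k))$ do not depend on the choice of sections. Serre duality gives
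\begin{equation}\label{eq-serre}
h^i(E|_j(k))=h^{d-j-i}\bigl((\DD E)|_j(j-k)\bigr).
\end{equation}
We call a set of objects $E$ \emph{$j$-bounded} if the $E|_j$ form a bounded set. This property is preserved by $\DD$. For $E\in\Cq$, the complex $E|_d$ is a sheaf of length $r(E)$. So a subset of $\Cq$ on which $r$ is bounded is $d$-bounded.

\begin{lemma}\label{lemma-step}
Let $1\leq j\leq d$, and let $\mathcal S\subset\Cq$ be $j$-bounded. For each $k$, the number $h^i(E|_{j-1}(k))$ is bounded on $\mathcal S$ in each of the following cases:
\begin{enumerate}
\item[(a)] $i\geq q(j)+\frac32$ or $i\leq q(j)-\frac12$;
\item[(b)] $j\in J$, $i=q(j)+1$, and the slopes of the $j$-dimensional admissible quotients of objects of $\mathcal S$ are bounded below;
\item[(c)] $j\in J$, $i=q(j)$, and the slopes of the $j$-dimensional admissible subobjects of objects of $\mathcal S$ are bounded above.
\end{enumerate}
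\end{lemma}

\begin{proof}
By \eqref{eq-serre}, duality exchanges the two halves of (a), and exchanges (b) with (c). So we treat (b) and the first half of (a). By the triangles $E|_{j-1}(k-1)\to E|_{j-1}(k)\to E|_j(k)$, it is enough to treat one value of $k$.

Let $A$ be a cohomology sheaf of an object $E\in\mathcal S$. The sheaves $A|_j$ are bounded, so there is a uniform $k_0$ such that $A|_j(k)$ has no higher cohomology for $k\geq k_0$. For $a\geq2$ and $k\geq k_0$, the number $h^a(A|_{j-1}(k))$ is then independent of $k$, and so it is zero by Serre vanishing. Hence, for $k\geq k_0$,
\[
h^i(E|_{j-1}(k))\leq h^0\bigl(H^i(E)|_{j-1}(k)\bigr)+h^1\bigl(H^{i-1}(E)|_{j-1}(k)\bigr).
\]
In both cases $i>q(j-1)$, so $H^i(E)$ has dimension less than $j-1$ and the first term vanishes. In case (a) we have $i-1>q(j)$, so $H^{i-1}(E)$ has dimension less than $j$ and the second term vanishes too.

In case (b), let $Q$ be the quotient of $H^{q(j)}(E)$ by its largest subsheaf of dimension less than $j$. The second term equals $h^1(Q|_{j-1}(k))$, and we may assume $Q\neq0$. The multiplicity of $Q$ is the length of $H^{q(j)}(E|_j)$, so it is bounded. By Lemma \ref{lemma-quotient}, $\mu_{\min}(Q)$ is bounded below. The pure sheaf $Q^D=\EExt^{n-j}(Q,K_X)$ has the same multiplicity, and $\mu_{\max}(Q^D)=-\mu_{\min}(Q)$. As $Q$ is Cohen--Macaulay along a general linear section of codimension $j-1$, Serre duality gives
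\[
h^1(Q|_{j-1}(k))=h^0\bigl(Q^D|_{j-1}(j-1-k)\bigr).
\]
The Le Potier--Simpson estimate \cite[Theorem 3.3.1]{HL} says that a pure $j$-dimensional sheaf $A$ of multiplicity $e$ satisfies
\[
h^0(A|_{j-1})\leq e\max\{0,\mu_{\max}(A)+C\},
\]
where $C$ depends only on $e$ and $j$. (It is stated there for some regular sequence of hyperplanes, and holds for a general one by semicontinuity.) So the second term vanishes for a value of $k$ that is uniform on $\mathcal S$.
\end{proof}

Given $c$ and $t=(t_j)_{j\in J}$, consider the following conditions on an object of $\Cq$.
\begin{itemize}
\item[$\mathrm Q_j$.] It has no $j$-dimensional admissible quotient of slope less than $t_j-c$.
\item[$\mathrm S_j$.] It has no $j$-dimensional admissible subobject of slope greater than $t_j+c$.
\end{itemize}
If $t_j\geq0$, then $\mathrm Q_j$ gives the hypothesis of (b) with the bound $-c$. If $t_j\leq0$, then $\mathrm S_j$ gives the hypothesis of (c) with the bound $c$. We will only ever need one of the two, and this is what makes the estimates independent of $t$.

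\begin{pro}[Boundedness]\label{pro-bounded}
Fix $q$, $v$ and $c$. The set $\BB$ of objects of class $v$ that are $(q,\Theta)$-semistable for some $c$-tame weight $\Theta$ is bounded.
\end{pro}

\begin{proof}
Each $E\in\BB$ satisfies all the conditions $\mathrm Q_j$ and $\mathrm S_j$, for some $t$. The set $\BB$ is $d$-bounded. Suppose that it is $j$-bounded, with $j\geq1$. If $j\notin J$, Lemma \ref{lemma-step}(a) bounds $h^i(E|_{j-1}(k))$ for all but one value of $i$. If $j\in J$, divide $\BB$ into two parts according to the sign of $t_j$. On each part, (a) together with (b) or (c) again covers all but one value of $i$. The remaining number is bounded because $\chi(E|_{j-1}(k))$ is determined by $v$. So $\BB$ is $(j-1)$-bounded, and by induction it is bounded.
\end{proof}

\begin{pro}\label{pro-testset}
Fix $q$, $v$ and $c$. There is a finite set $\Sigma$ of classes such that $\MM^{q,\Theta}_v=\MM^{q,\Theta'}_v$ whenever $\Theta$ and $\Theta'$ are $c$-tame weights with the same signs on $\Sigma$.
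\end{pro}

\begin{proof}
Consider admissible triangles $F\to E\to G$ with $E\in\BB$. Call such a triangle \emph{good above $l$}, for a given $t$, if $F$ satisfies $\mathrm Q_j$ and $G$ satisfies $\mathrm S_j$ for all $j\in J$ with $j>l$.

\emph{Step 1. The terms of the triangles that are good above $l$ for some $t$ form an $l$-bounded set.} This holds for $l=d$, since $0\leq r(F),r(G)\leq r(v)$. Assume it for $l=j\geq1$. Since $\BB$ is bounded, the long exact sequence shows that
\[
h^{i+1}(F|_{j-1}(k))-h^i(G|_{j-1}(k))
\]
is bounded. On the triangles that are good above $j$, both numbers are therefore bounded whenever $i$ or $i+1$ falls under Lemma \ref{lemma-step}(a). If $j\notin J$, this covers every $i$. If $j\in J$, it covers every $i$ except $i=q(j)$. For triangles that are good above $j-1$, this last case follows from (b) applied to $F$ when $t_j\geq0$, and from (c) applied to $G$ when $t_j\leq0$. This completes the induction.

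Let $\Sigma$ be the finite set of classes $\ch(F)$ that occur in triangles that are good above $0$ for some $t$.

\emph{Step 2. Improving a triangle.} Let $\Theta$ be $c$-tame with parameters $t$. Take a triangle that is not good above $0$, and let $j\in J$ be the largest index at which it fails. If $F$ has a $j$-dimensional admissible quotient $A$ with $\mu(A)<t_j-c$, replace $F$ by the fibre of $F\to A$. Otherwise $G$ has a $j$-dimensional admissible subobject $A$ with $\mu(A)>t_j+c$, and we replace $G$ by the cone of $A\to G$. By the octahedral axiom we obtain a new admissible triangle with middle term $E$, and $\Theta(F)$ has strictly increased. Call this a move of level $j$.

We claim that the process stops. Put
\[
\lambda_j(F)=(-1)^{q(j)}\bigl(\alpha_{j-1}(F)-t_j\alpha_j(F)\bigr).
\]
As $\lambda_j(A)=|\alpha_j(A)|(\mu(A)-t_j)$, a move of level $j$ increases $\lambda_j(F)$ by more than $c$. A move of lower level has level at most $j-2$, so it does not change $\lambda_j(F)$.

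On the other hand, moves of level $j$ are only applied to triangles that are good above $j$. For these, Step 1 bounds $\alpha_j(F),\dots,\alpha_d(F)$, and it bounds $h^i(F|_{j-1})$ for all $i\neq q(j)+1$. Hence $(-1)^{q(j)}\chi(F|_{j-1})$ is bounded above. Since $\chi(F|_{j-1})-\alpha_{j-1}(F)$ is a fixed linear combination of $\alpha_j(F),\dots,\alpha_d(F)$, the number $\lambda_j(F)$ is bounded above too. If the process did not stop, the largest level occurring infinitely often would give a contradiction.

\emph{Step 3.} By Step 2, an admissible subobject $F$ of $E\in\BB$ either has class in $\Sigma$, or satisfies $\Theta(F)<\Theta(F')$ for an admissible subobject $F'$ with class in $\Sigma$. If $\Theta(F)\geq0$ in the second case, then $\Theta(F')>0$, so $F'$ is neither $0$ nor $E$. Thus both semistability and stability of objects of $\BB$ can be tested on subobjects with class in $\Sigma$. All semistable objects for $\Theta$ or $\Theta'$ lie in $\BB$, and the proposition follows.
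\end{proof}

\section{Moduli of Polynomial Semistable Objects}

\subsection{Classification and finiteness}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $q$ be the type of $\sigma$, and let $\Theta$, $V$ and $\gamma$ be the weight, the twist and the class given by Lemma \ref{lemma-expansion}. Then $\MM^\sigma_v=\MM^{q,\Theta}_v$ by Proposition \ref{pro-criterion}. For a large real number $m_0$, consider the weight
\[
\Theta'(F)=\Theta_V(F)+\int_X\ch(F)\gamma(m_0),
\]
which is obtained by replacing $V_0$ with $V_0+\gamma(m_0)$. If $q(0)\notin\ZZ$, rescaling this class shows that $\Theta'$ is equivalent to $\Theta_{V'}$, for a twist $V'$ that tends to $V$ as $m_0\to\infty$. If $q(0)\in\ZZ$, then $1\notin J$. In both cases, Lemma \ref{lemma-tame} gives a single $c$ such that $\Theta$ and $\Theta'$ are $c$-tame for all large $m_0$.

On any one class, $\Theta$ and $\Theta'$ have the same sign for $m_0\gg0$. By Proposition \ref{pro-testset}, we get $\MM^\sigma_v=\MM^{q,\Theta'}_v$ for $m_0\gg0$. This proves the first assertion, unless $s=q(0)$ is an integer and $\gamma(m_0)$ has nonzero degree-zero part $\kappa$. In that case, Lemma \ref{lemma-points} lets us change $q(0)$ to $s\pm\frac12$, where $\pm$ is the sign of $(-1)^s\kappa$. The new $\eps_0$ is then the sign of $\kappa$, so rescaling gives a twist of the new type.

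Under condition G, the type of $\sigma$ is generic and has not been changed. The case of real $U$ is Corollary \ref{coro-real}. Finally, for $d\geq2$, duality groups the $2^{d-1}$ generic types into $2^{d-2}$ pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-threefold}]
(1) Up to duality, the only generic type with $d\leq2$ is the Gieseker type, and those with $d=3$ are the Gieseker and PT types. So the first assertion and the case $U=\td_X$ follow from Theorem \ref{thm-main}.

Put $w=\ch(F)-\frac{r(F)}{r(v)}v$, so that $\Theta_V(F)=P_V(w)$. If $X$ has Picard rank one and $w\neq0$ has dimension $j$, then $\int_X\omega^jw\neq0$. The sign of $P_V(w)$ is then that of $\eps_j\int_X\omega^jw$, whatever the twist. In the coprime case, Lemma \ref{lemma-Cq}(2) shows that both $F$ and $G$ have positive rank in an admissible triangle with $F,G\neq0$. So $\int_X\omega^2w\neq0$, and this number determines the sign.

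(2) There are seven types of dimension $3$, and up to duality they are the four in the table. The shape of \eqref{eq-real} is preserved by duality. The first two types are covered by Corollary \ref{coro-real}.

For the third type, $\rho_0$ and $\rho_3$ are collinear. By \eqref{eq-real}, $\Theta_\sigma$ is equivalent to $\Delta_2m^2+\Delta_1m+\operatorname{sgn}(f_0)\Delta_0$. Lemma \ref{lemma-points} gives the first row if $f_0>0$ and the second row if $f_0<0$. We have $f_0=0$ exactly when $Z(v)/\rho_3$ is a real polynomial, that is, when $a_1(v)=a_2(v)=0$.

For the fourth type, $\rho_1$ and $\rho_3$ are collinear, $f_1=O(1)$, and $f_0$ has a negative limit. So $\Theta_\sigma$ is equivalent to $\Delta_2m^2+t(m)\Delta_1-\Delta_0$, where $t(m)=-f_1/f_0$ has a finite limit. As in the previous proof, we may replace $t(m)$ by $t(m_0)$ for $m_0\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-finite}]
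There are finitely many types, so we may fix the type $q$ of $\sigma$. By Lemmas \ref{lemma-expansion} and \ref{lemma-tame}, all the weights $\Theta_\sigma$ in question are $c$-tame for a single $c$. Indeed, we can take $D_j=U_1+\frac12K_X$ in case (1) and $D_j=0$ in case (2), while $J=\{n\}$ in case (3). By Propositions \ref{pro-criterion} and \ref{pro-testset}, there are at most $3^{|\Sigma|}$ possibilities for $\MM^\sigma_v$.
\end{proof}

\subsection{The generic types on projective space}

In this subsection $X=\PP^n$, all types are generic, and we also allow the unique type of dimension $0$. Let $N_q$ be the set of classes of the objects $E\in\Cq$ with $r(E)=1$. By Lemma \ref{lemma-Cq}(2), such an $E$ is not the middle term of an admissible triangle with $F,G\neq0$, so it is stable for every twist. Theorem \ref{thm-sharp} therefore says that $N_q\neq N_{q'}$. Note that $\OO_L(k)\in\Cq$ for every $d$-plane $L$ and every $q$.

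Let $d\geq1$. A class with $r=1$ can be written uniquely as $[\OO_{\PP^d}(k)]-u$ with $\dim u\leq d-2$. If $E\in\Cq$ has this class, then $H^0(E)$ is pure of multiplicity one, and the other cohomology sheaves have dimension at most $d-2$. Hence
\begin{equation}\label{eq-H0}
H^0(E)\cong I_{Y/L}(k)
\end{equation}
for a $d$-plane $L$ and a subscheme $Y\subset L$ of codimension at least $2$.

For $d\geq2$, call $q$ \emph{low} if $q(d-2)=\frac12$. Exactly one of $q$ and $q^\ast$ is low. For low $q$, let $e=e(q)\leq d-2$ be the least $j$ with $q(j)=\frac12$. Define a generic type $\bar q$ of dimension $e$ by $\bar q(j)=q(j)-1$ for $j<e$. We also put $e(q^\ast)=e(q)$.

\begin{lemma}\label{lemma-pairs}
Let $q$ be low, and let $u$ have dimension at most $e=e(q)$. The objects of $\Cq$ of class $[\OO_{\PP^d}(k)]-u$ are exactly the fibres of the morphisms $f:\OO_L(k)\to F$, where $L$ is a $d$-plane, $F\in\mathcal C_{\bar q}$ has class $u$, and the cokernel of $H^0(f)$ has dimension less than $e$.

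In particular, if $u\in N_{\bar q}$, then $[\OO_{\PP^d}(k)]-u\in N_q$ for all $k\ll0$.
\end{lemma}

\begin{proof}
Consider a triangle $E\to\OO_L(k)\overset{f}{\to}F$, where $F$ has dimension at most $e$ and has no cohomology in negative degrees. Then $H^1(E)$ is the cokernel of $H^0(f)$, and $H^{i+1}(E)=H^i(F)$ for $i\geq1$. Moreover $H^i_x(\OO_L)=0$ for $i<d-\dim x$, so $H^i_x(E)\cong H^{i-1}_x(F)$ for $i<q(\dim x)$. Hence $E\in\Cq$ if and only if $F\in\mathcal C_{\bar q}$ and the cokernel has dimension less than $e$.

It remains to place a given $E\in\Cq$ of the stated class in such a triangle. Take $L$ and $Y$ as in \eqref{eq-H0}. If $i\geq1$ and $H^i(E)\neq0$ has dimension $j$, then $j<e$ and $i<q(j)\leq e-j+\frac12$. Thus $i+1<d-j$, and $\Ext^{i+1}(H^i(E),\OO_L(k))=0$ for reasons of depth. So the inclusion $H^0(E)\subset\OO_L(k)$ extends to a morphism $E\to\OO_L(k)$. Comparing classes gives $\dim Y\leq e$, so its cone $F$ has the required form.

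For the last assertion, take $F\in\mathcal C_{\bar q}$ of class $u$. The sheaf $H^0(F)$ is torsion-free of rank one on an $e$-plane. Choose $L$ containing this plane, and a nonzero map $\OO_L(k)\to H^0(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
We show that $N_q\neq N_{q'}$ by induction on $d\geq3$. We may exchange $q$ and $q'$, or dualise both. Note that $\DD\OO_L(k)=\OO_L(-k-d-1)$.

\emph{Case 1: $e(q)<e(q')$.} We may assume that $q$ is low. Take $v=[\OO_{\PP^d}(k)]-u\in N_q$ with $u\in N_{\bar q}$. Suppose that $v\in N_{q'}$, and apply Lemma \ref{lemma-pairs} to $v$ or $\DD v$, according to whether $q'$ or its dual is low. We obtain an object of a generic type of dimension $e(q')$ whose class is nonzero of dimension $e(q)$. This contradicts Lemma \ref{lemma-Cq}(2).

\emph{Case 2: $e(q)=e(q')=e$, and only $q$ is low.} Suppose first that $e\geq1$, and take $v=[\OO_{\PP^d}(k)]-[\OO_{\PP^e}]\in N_q$ with $k\ll0$. If $v\in N_{q'}$, then Lemma \ref{lemma-pairs} applied to $\DD v$ gives an object $F$ of class $(-1)^{d-e}[\OO_{\PP^e}(-e-1)]$ and a nonzero map $\OO_L(-k-d-1)\to H^0(F)$. The sign must be positive, and by \eqref{eq-H0} the target is a subsheaf of $\OO_{L'}(-e-1)$ for an $e$-plane $L'$. No such map exists for $k\ll0$.

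If $e=0$, then $q$ is the Gieseker type and $q'=q^\ast$. Let $v\in N_q$ be the class of the ideal sheaf in $\PP^d$ of a line together with $d$ points off the line. Then $(\DD v)(d+1)=[\OO_{\PP^d}]-u'$, where $u'$ has Hilbert polynomial $(-1)^{d-1}m$. No subscheme has this Hilbert polynomial, so $v\notin N_{q'}$.

\emph{Case 3: $e(q)=e(q')=e$, and both types are low.} Then $\bar q\neq\bar q'$, so $e\geq2$. If $e\geq3$, induction gives a class $u$ in exactly one of $N_{\bar q}$ and $N_{\bar q'}$. By Lemma \ref{lemma-pairs}, we can take $v=[\OO_{\PP^d}(k)]-u$ with $k\ll0$.

If $e=2$, we may assume that $\bar q$ is the Gieseker type and $\bar q'$ is its dual. Take $k=0$ and $u=[\OO_{\PP^2}]-[\OO_x]$. An object of $\mathcal C_{\bar q}$ of class $u$ is the ideal sheaf $I$ of a point in a plane $L'$. It has no sections, so $v=[\OO_{\PP^d}]-u$ is not in $N_q$. On the other hand, $F=R\HHom_{L'}(I,\OO_{L'})$ lies in $\mathcal C_{\bar q'}$, has class $u$, and has $H^0(F)=\OO_{L'}$. So $v\in N_{q'}$.
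\end{proof}

\subsection{An example with collinear stability vectors}

The wall-crossing in the following example is of the kind studied by Toda \cite{Toda} on Calabi--Yau threefolds.

\begin{pro}\label{pro-example}
Let $X$ be the blow-up of $\PP^3$ at three non-collinear points $x_0,x_1,x_2$, and let $\omega$ be symmetric in $x_1$ and $x_2$.
\begin{enumerate}
\item Let $U=1+\omega$ and $N\geq1$. There is a class of rank one for which more than $N/2$ pairwise non-isomorphic moduli spaces occur as $\rho$ varies.
\item There is a class of rank one for which infinitely many different moduli spaces occur as $U$ varies among real operators.
\end{enumerate}
\end{pro}

\begin{proof}
Let $C_1,C_2$ be the strict transforms of the lines $x_0x_1$ and $x_0x_2$. They are disjoint, and $K_X\cdot C_i=0$. The planes through $x_0$ and the quadrics through all three points give two base-point-free systems on $X$, and $C_1,C_2$ are the only curves contracted by both. So $C_1+C_2$ is the only effective cycle in its class, and the classes $C_1,C_2,\omega^2$ are linearly independent.

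Take $\rho=(1,-i\tau,-1,i)$ with $\tau>0$, and $U=1+\omega+B$, where $B$ is a real divisor class with $\omega^2B=0$. The type is $(q(0),q(1))=(\frac32,1)$. The objects of rank zero in $\Cq$ are the $T[-1]$ with $T$ a pure 1-dimensional sheaf. Let $v=(1,0,-C_1-C_2,\ast)$. Expanding $Z(T[-1])/Z(v)$ shows that $\Theta_\sigma(T[-1])$ tends to $a_0(T)-\tau a_1(T)$. For $T=\OO_{C_i}(l)$, this limit is $l-b_i$, where
\[
b_i=\bigl((\tau-1)\omega-B\bigr)\cdot C_i-1.
\]

Consider the complex $I=[\OO_X\to F]$ of a stable pair, placed in degrees $0$ and $1$. It has no nonzero admissible quotient of rank zero, since $H^1(I)$ is 0-dimensional. An admissible subobject $T[-1]\to I$ comes from a map $T\to F$, because $\Ext^1(T,\OO_X)=0$. This map is injective, since its kernel embeds in the torsion-free sheaf $H^0$ of the admissible quotient.

(1) Let $B=0$ and $\ch_3(v)=-N-2$, and choose $\tau$ so that $b=b_1=b_2$ is positive and not an integer. Let $E$ be semistable of class $v$. Then $H^0(E)$ is an ideal sheaf $I_Y$, and the 1-cycles of $Y$ and $H^1(E)$ add up to $C_1+C_2$.

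Suppose that $H^1(E)$ is 1-dimensional. It then has a quotient $T=\OO_{C_i}(l)$, which gives an admissible triangle $E'\to E\to T[-1]$. Semistability forces $l>b$. Near $C_i$, both $Y$ and $H^1(E')$ are 0-dimensional, and $H^1_x(E')=0$ at closed points. Since $H^0_x(\OO_Y)=H^1_x(I_Y)\subset H^1_x(E')$, the scheme $Y$ is empty there. Then $H^1(E')[-1]$ splits off there, because $\Ext^2(\OO_x,\OO_X)=0$, and so it vanishes too. Thus $E'\cong\OO_X$ near $C_i$, and the triangle is classified by $\Ext^2(T,\OO_X)\cong H^1(C_i,T)^\ast=0$. So $T[-1]$ is a summand of $E$ of positive weight, a contradiction.

Hence $H^1(E)$ is 0-dimensional, and $E$ is PT-stable of rank one with trivial determinant. By \cite[Proposition 6.1.1]{Bayer}, such objects are the complexes of stable pairs. Here the pairs are $\OO_X\to\OO_{C_1}(l_1)\oplus\OO_{C_2}(l_2)$ with $l_1,l_2\geq0$ and $l_1+l_2=N$. For given $l_1,l_2$ they are parametrised by $\PP^{l_1}\times\PP^{l_2}$, and these loci are the connected components of the proper PT moduli space \cite{Lo2}.

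Each $\OO_{C_i}(l_i)[-1]$ is an admissible subobject of the pair. By the description of subobjects above, the pair is therefore $\sigma$-semistable if and only if it is $\sigma$-stable, if and only if $l_1,l_2<b$. So $\MM^\sigma_v$ has $2\lfloor b\rfloor-N+1$ connected components when $N/2\leq\lfloor b\rfloor\leq N$.

(2) Fix $\tau$. For $l\geq0$, let $I_i=[\OO_X\to\OO_{C_i}(l)]$ be stable pairs, and put $E_l=I_1\otimes^L R\HHom(I_2,\OO_X)$. This object lies in $\Cq$, because \eqref{eq-Cq} is local and $q=q^\ast$. Its class is $(1,0,-C_1-C_2,0)$. By the description above and its dual, the nonzero admissible subobjects of rank zero have the form $\OO_{C_1}(l')[-1]$ with $l'\leq l$, and the nonzero admissible quotients of rank zero have the form $\OO_{C_2}(l')[-1]$ with $l'\geq-l-2$. So $E_l$ is stable once $B$ is chosen with $b_1>l$ and $b_2<-l-2$.

The $E_l$ form an unbounded set, since $H^1(E_l)$ has a summand of length $l$. By Proposition \ref{pro-bounded}, they cannot lie in finitely many of the moduli spaces.
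\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D. Arinkin and R. Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. 10 (2010), 3--29.

\bibitem{BKP} Y. Bae, M. Kool and H. Park, \emph{Counting surfaces on Calabi--Yau 4-folds I: foundations}, arXiv:2208.09474.

\bibitem{Bayer} A. Bayer, \emph{Polynomial Bridgeland stability conditions and the large volume limit}, Geom. Topol. 13 (2009), 2389--2425.

\bibitem{Del} R. Delloque, \emph{Polynomial Bridgeland stability conditions on the category of coherent sheaves}, arXiv:2506.21939.

\bibitem{GJL} A. Gholampour, Y. Jiang and J. Lo, \emph{Stable pairs of 2-dimensional sheaves on 4-folds}, arXiv:2110.01342.

\bibitem{GRT} D. Greb, J. Ross and M. Toma, \emph{Variation of Gieseker moduli spaces via quiver GIT}, arXiv:1409.7564.

\bibitem{Gro} A. Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki, exp. 221 (1961).

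\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{JLMM} M. Jardim, J. Lo, A. Maciocia and C. Martinez, \emph{Higher rank DT/PT wall-crossing in Bridgeland stability}, arXiv:2503.20008.

\bibitem{Li} C. Li, \emph{A remark on stability conditions on smooth projective varieties}, arXiv:2601.22994.

\bibitem{Lo1} J. Lo, \emph{Moduli of PT-semistable objects I}, arXiv:1011.5688.

\bibitem{Lo2} J. Lo, \emph{Moduli of PT-semistable objects II}, arXiv:1011.6306.

\bibitem{Lo} J. Lo, \emph{Polynomial Bridgeland stable objects and reflexive sheaves}, arXiv:1112.4511.

\bibitem{MPT} D. M\'egy, M. Pavel and M. Toma, \emph{Semistability conditions defined by ample classes}, arXiv:2402.07758.

\bibitem{PT} R. Pandharipande and R. P. Thomas, \emph{Curve counting via stable pairs in the derived category}, Invent. Math. 178 (2009), 407--447.

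\bibitem{PaT} M. Pavel and T. Tajakka, \emph{Projectivity of moduli spaces in the higher-rank DT/PT correspondence}, arXiv:2502.14530.

\bibitem{Toda} Y. Toda, \emph{Limit stable objects on Calabi--Yau 3-folds}, Duke Math. J. 149 (2009), 157--208.

\end{thebibliography}

\end{document}
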